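\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\FVL}{FVL}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\FF}{\mathcal F}

\title{Archimedean Free Products of Vector Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a free product of Archimedean vector lattices is
Archimedean. Mart\'inez-Fern\'andez and Tradacete proved that a given factor
has this property with every partner exactly when it is locally projective.
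For arbitrary factors, we show that the property is equivalent to a product
formula for higher order tangents to the dual cones. When these cones are
semialgebraic, or definable in an o-minimal structure, the answer is a
trichotomy: all factors but at most one are locally projective, or all are of
convex type, or all are of concave type. For general cones no Borel criterion
exists, even with two generators. We also prove that any single
infinite-dimensional Banach lattice detects local projectivity, whereas no
finitely generated lattice does. In particular, the vector lattice free
product of two Banach lattices is Archimedean if and only if one of them is
finite-dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A free product joins several objects of a category while imposing only the
relations that the category forces. One of the first things to ask about it
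is which properties of the factors survive. For vector lattices, the
Archimedean property is the most basic candidate. It is not defined by
equations, and it can be lost: a lattice expression in elements of two
Archimedean factors may be a nonzero infinitesimal of their free product.

Free products of lattice-ordered groups go back to Holland and
Scrimger~\cite{HS} and Martinez~\cite{Mar}. The abelian theory was developed
by Powell and Tsinakis~\cite{PT}, and its unital version by
Mundici~\cite{Mun}. Geometry enters through the duality of Baker and
Beynon~\cite{Baker,Beynon}, which presents a finitely generated Archimedean
vector lattice as the lattice $\LL(C)$ of piecewise linear functions on a
closed cone $C\subseteq\R^n$. Panti~\cite{Panti} described the prime ideals of
free vector lattices by sequences of directions; see also~\cite{CLS}.
Busaniche, Cabrer and Mundici~\cite{BM,Cab,CM} used Severi--Bouligand tangents
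and their higher order analogues to decide when the principal quotients of a
single algebra are semisimple. Our tangent frames are adapted from these
works.

The closest earlier work is that of Mart\'inez-Fern\'andez and
Tradacete~\cite{MT}, which continues their study~\cite{MTBL} of the Banach
lattice case. They ask when the free product $X*Y$ of Archimedean vector
lattices is Archimedean, and they answer the question when $Y$ ranges over all
possible partners. Call $X$ \emph{locally projective} if its finitely generated
sublattices are projective. Their theorem states that $X*Y$ is Archimedean for
every Archimedean $Y$ if and only if $X$ is locally projective. The proof
translates the problem into a covering condition on all open polyhedral cones.
For a nonprojective $X$ with $n$ generators, it then builds from $X$ a partner
with $n+1$ generators that violates the condition. The theorem does not decide
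what happens for a given pair in which neither factor is locally projective.

Here we treat arbitrary pairs and families. The problem reduces to finitely
generated factors, and we first show that, for closed cones $C\subseteq\R^n$
and $D\subseteq\R^m$ with $n,m\geq2$, the lattice $\LL(C)*\LL(D)$ is
Archimedean if and only if
\[
 \Tan_k(C\times D)=\Tan_k(C)\times\Tan_k(D)\qquad(1\leq k\leq n+m-2),
\]
where $\Tan_k$ denotes the set of tangent frames of length $k$
(Theorem~\ref{theo:frames}). With two generators, this says that Bouligand
tangent cones commute with the product.

Our main result solves these equations for \emph{tame} lattices, those whose
finitely generated sublattices have cones definable in a fixed o-minimal
structure. Every vector lattice of semialgebraic functions is tame. A
definable cone is of \emph{convex type} if the acceleration of each definable
curve in it is tangent to the cone at all but finitely many times. It is of
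\emph{concave type} if the same holds for the opposite of the acceleration.
Theorem~\ref{theo:main} states that a free product of tame Archimedean vector
lattices is Archimedean in exactly the following cases:
\begin{enumerate}
\item all factors but at most one are locally projective;
\item all factors are of convex type;
\item all factors are of concave type.
\end{enumerate}
For instance, the Lorentz cone gives an Archimedean free product with itself,
and so does the closure of its complement, but the mixed product is not
Archimedean. The main point of the proof is that, for tame cones, every
obstruction is already visible in the second derivatives of the two distance
functions along lines.

We then find out how many partners the theorem of~\cite{MT} needs. If one
factor is uniformly complete, the free product is Archimedean only when a
factor is locally projective (Theorem~\ref{theo:complete}). So any one
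infinite-dimensional Banach lattice can replace the class of all partners. It
also follows that the non-Archimedean product of two free Banach lattices
in~\cite[Example~4.9]{MT} reflects the behavior of every pair of
infinite-dimensional Banach lattices. For tame $X$, the three-generated
partner $\lat(1,s,s^2)\subseteq C[0,1]$ is enough
(Corollary~\ref{cor:parabola}). For general $X$ no finitely generated partner
is enough, and the number $n+1$ above is optimal for every $n\geq2$
(Theorem~\ref{theo:holes}).

One would like to remove tameness from the classification. This is
impossible in a strong sense. For a suitable fixed cone $D\subseteq\R^2$, the
cones $C\subseteq\R^2$ with $\LL(C)*\LL(D)$ Archimedean form a complete
coanalytic set (Theorem~\ref{theo:complexity}). Hence no countable list of
Borel conditions can replace the quantifier over all frames in the general
criterion.

After the background material of Section~\ref{sec:prelim}, we prove the
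general criterion in Section~\ref{sec:frames} and the trichotomy in
Section~\ref{sec:tame}. Section~\ref{sec:partners} concerns Banach lattices
and the number of generators of a partner, and Section~\ref{sec:two} contains
the complexity result.

\section{Preliminaries on vector lattices and cones}\label{sec:prelim}

Scalars are real, and $*$ always denotes the free product in the category of
all vector lattices. Our reference for vector lattices is~\cite{LZ}. Every
$\R^n$ carries the maximum norm, and $d_A$ is the distance to a nonempty set
$A$. The Bouligand tangent cone of a closed set $A$ at $x\in A$ is
\[
 T_xA=\Bigl\{a:\liminf_{s\to0^+}d_A(x+sa)/s=0\Bigr\}.
\]

Cones need not be convex, and closed cones contain the origin. A closed or
open cone is \emph{polyhedral} if it is a Boolean combination of half-spaces
through the origin. By Fourier--Motzkin elimination, linear images of such
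Boolean combinations are of the same kind. The free vector lattice
$\FVL[\R^n]$ consists of the continuous functions that agree at each point with
one of finitely many linear functionals. The closed polyhedral cones are the
zero sets of its elements, and $d_P\in\FVL[\R^n]$ for each such cone $P$.

For a closed cone $C\subseteq\R^n$, let $\Van(C)$ be the ideal of functions in
$\FVL[\R^n]$ that vanish on $C$, and put $\LL(C)=\FVL[\R^n]/\Van(C)$. Every
Archimedean vector lattice with $n$ generators has this
form~\cite{Baker,Beynon}. In particular, real functions $a_1,\dots,a_n$ on a
set generate a copy of $\LL(C)$, where $C$ is the closed cone generated by the
range of $(a_1,\dots,a_n)$.

We use the following facts from \cite[Corollary~2.11 and Section~4]{MT}.

\begin{prop}\label{prop:known}
Let $C\subseteq\R^n$ and $D\subseteq\R^m$ be closed cones.
\begin{enumerate}
\item Embeddings of the factors induce embeddings of free products. Hence a
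free product is Archimedean if and only if all free products of finitely
generated sublattices of finitely many distinct factors are Archimedean.
\item Let $J\subseteq\FVL[\R^{n+m}]$ be the ideal generated by the functions
$f(x)$ and $g(y)$ with $f\in\Van(C)$ and $g\in\Van(D)$. Then
$\LL(C)*\LL(D)\simeq\FVL[\R^{n+m}]/J$. This lattice is Archimedean if and only
if $J=\Van(C\times D)$, in which case it is $\LL(C\times D)$.
\item The equality $J=\Van(C\times D)$ holds if and only if every open
polyhedral cone disjoint from $C\times D$ is disjoint from $C'\times D'$ for
some closed polyhedral cones $C'\supseteq C$ and $D'\supseteq D$.
\item $\LL(C)$ is projective if and only if $C$ is polyhedral. In that case
$\LL(C)*\LL(D)$ is Archimedean for every $D$. Otherwise it fails to be
Archimedean for some $D\subseteq\R^{n+1}$.
\end{enumerate}
\end{prop}

By (1), (4) and induction, a free product of Archimedean vector lattices is
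Archimedean whenever all factors but at most one are locally projective.

\section{Tangent frames and Archimedean free products}\label{sec:frames}

A \emph{$k$-frame} in $\R^n$ is any tuple $u=(u_1,\dots,u_k)$ of vectors,
possibly dependent or zero. We write $ut=\sum_i t_iu_i$ for $t\in\R^k$, and
\[
 \Delta_k(\delta)=\{t\in(0,\infty)^k:t_{i+1}<\delta t_i\text{ for }1\leq i<k\}.
\]

\begin{defin}
A function $G:\R^k\to[0,\infty)$ is \emph{flat} if for every $\delta>0$ there
is $t\in\Delta_k(\delta)$ with $G(t)<\delta t_k$. A $k$-frame $u$ is
\emph{tangent} to a closed cone $C$ if $t\mapsto d_C(ut)$ is flat. The set of
these frames is denoted by $\Tan_k(C)$.
\end{defin}

Thus $\Tan_1(C)=C$, and $(x,a)\in\Tan_2(C)$ means that $x\in C$ and
$a\in T_xC$. Since $d_{C\times D}(x,y)=\max\{d_C(x),d_D(y)\}$, we always have
$\Tan_k(C\times D)\subseteq\Tan_k(C)\times\Tan_k(D)$. The reverse inclusion
asks that the same scales $t$ work for both cones. It can fail already for
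Bouligand cones; compare~\cite[Proposition~6.41]{RW}.

Order $\R^k_{\rm lex}$ by the first nonzero coordinate. Let
$e_u:\FVL[\R^n]\to\R^k_{\rm lex}$ be the lattice homomorphism that sends each
linear functional $\ell$ to $(\ell(u_1),\dots,\ell(u_k))$. Every lattice
homomorphism into $\R^k_{\rm lex}$ has this form. For $c\in\R^k$ and small
$\delta$, the sign of $\langle c,t\rangle$ on $\Delta_k(\delta)$ is the
lexicographic sign of $c$. By induction on lattice expressions, each
$f\in\FVL[\R^n]$ therefore admits $\delta>0$ such that
\begin{equation}\label{eq:germ}
 f(ut)=\langle e_u(f),t\rangle\qquad(t\in\Delta_k(\delta)).
\end{equation}
The next lemma is a version of the correspondence between primes and
directions in~\cite{Panti,CM}.

\begin{lema}\label{lema:kernel}
A frame $u$ is tangent to $C$ if and only if $\Van(C)\subseteq\ker e_u$.
\end{lema}

\begin{proof}
Let $u$ be tangent and $f\in\Van(C)$. Then $|f|\leq Ld_C$ for some $L$, so
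$t\mapsto|\langle e_u(f),t\rangle|$ is flat by \eqref{eq:germ}. This forces
$e_u(f)=0$.

If $u$ is not tangent, then $d_C(ut)\geq\delta t_k$ on some $\Delta_k(\delta)$.
The set
\[
 U=\{x:\|x-ut\|<\delta t_k\text{ for some }t\in\Delta_k(\delta)\}
\]
is an open polyhedral cone disjoint from $C$. So $f=d_{\R^n\setminus U}$ lies
in $\Van(C)$. Since $f(ut)>0$ on $\Delta_k(\delta)$, we get $e_u(f)\neq0$.
\end{proof}

Call two frames $u,u'$ in $\R^n$, possibly of different lengths,
\emph{equivalent} if $e_u(\ell)$ and $e_{u'}(\ell)$ have the same sign for every
linear $\ell$. In that case each lattice expression selects the same linear
piece under $e_u$ and $e_{u'}$. Hence $\ker e_u=\ker e_{u'}$, and the two frames
are tangent to the same cones. Put
\[
 I(u)=\{i:u_i\notin\operatorname{span}(u_1,\dots,u_{i-1})\},
\]
and, for $2\leq i\leq k$ and $\varepsilon>0$,
\[
 u^{i,\varepsilon}=(u_1,\dots,u_{i-2},\,u_{i-1}+\varepsilon u_i,\,
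 u_{i+1},\dots,u_k).
\]

\begin{lema}\label{lema:merge}
Let $u$ be a $k$-frame in $\R^n$.
\begin{enumerate}
\item If $\{i-1,i\}\not\subseteq I(u)$, then $u^{i,\varepsilon}$ is equivalent
to $u$ for small $\varepsilon$.
\item If $e_u(f)\neq0$, then $e_{u^{i,\varepsilon}}(f)\neq0$ for small
$\varepsilon$.
\item If $u$ is a basis of $\R^n$ tangent to $C$, then for every $\delta>0$
there is $t\in\Delta_n(\delta)$ with $ut\in C$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) It is enough to consider functionals $\ell$ that vanish on
$u_1,\dots,u_{i-2}$. If $i-1\notin I(u)$, they vanish on $u_{i-1}$. If
$i\notin I(u)$, they satisfy $\ell(u_i)=c\ell(u_{i-1})$ for a fixed $c$. In both
cases, for small $\varepsilon$, the sign of $\ell(u_{i-1}+\varepsilon u_i)$ is
the lexicographic sign of $(\ell(u_{i-1}),\ell(u_i))$.

(2) Let $c=e_u(f)$ and take $\varepsilon<\delta$, with $\delta$ as in
\eqref{eq:germ}. That identity gives
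$e_{u^{i,\varepsilon}}(f)=(c_1,\dots,c_{i-1}+\varepsilon c_i,\dots,c_k)$, which
is nonzero for small $\varepsilon$.

(3) Take $t\in\Delta_n(\eta)$ and $ut'\in C$ with $\|ut'-ut\|<\eta t_n$. If
$\eta$ is small, then $|t_i'-t_i|\leq t_i/2$ for all $i$, so
$t'\in\Delta_n(3\eta)$.
\end{proof}

\begin{theo}\label{theo:frames}
Let $C\subseteq\R^n$ and $D\subseteq\R^m$ be closed cones, with $n,m\geq2$. The
following are equivalent:
\begin{enumerate}
\item $\LL(C)*\LL(D)$ is Archimedean;
\item $\Tan_k(C\times D)=\Tan_k(C)\times\Tan_k(D)$ for every $k$;
\item the same equality holds for every $k\leq n+m-2$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{lema:kernel}, a frame $w=(u,v)$ lies in
$\Tan_k(C)\times\Tan_k(D)$ exactly when $e_w$ vanishes on the ideal $J$ of
Proposition~\ref{prop:known}. So (1) implies (2), which implies (3).

Assume (3), and suppose that $h\in\Van(C\times D)\setminus J$. Choose a prime
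ideal containing $J$ but not $h$. The quotient is totally ordered, so it is
spanned by the images of the coordinate functionals. It is therefore
isomorphic to some $\R^k_{\rm lex}$. Thus there is
$w=(u,v)\in\Tan_k(C)\times\Tan_k(D)$ with $e_w(h)\neq0$. Take $k$ minimal.
The frame $w$ is not tangent to $C\times D$, so $k\geq n+m-1$ by (3).

By minimality and Lemma~\ref{lema:merge}(1)--(2), each pair $\{i-1,i\}$ is
contained in $I(u)$ or in $I(v)$. Hence $I(u)\cup I(v)=\{1,\dots,k\}$, and no
element of $I(u)\setminus I(v)$ is adjacent to an element of
$I(v)\setminus I(u)$. Both differences are nonempty because $k>\max\{n,m\}$, so
$I(u)\cap I(v)\neq\varnothing$. Counting gives $|I(u)|=n$, $|I(v)|=m$ and
$|I(u)\cap I(v)|=1$. After possibly exchanging $C$ and $D$, we have
\[
 I(u)=\{1,\dots,n\},\qquad I(v)=\{n,\dots,k\}.
\]

Then $v_i=0$ for $i<n$, and $(v_n,\dots,v_k)$ is a basis tangent to $D$. Given
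a small $\delta>0$, Lemma~\ref{lema:merge}(3) provides
$(\tau_n,\dots,\tau_k)\in\Delta_m(\delta)$ with $\tau_n=1$ and
$\sum_{i\geq n}\tau_iv_i\in D$. Since $\delta$ is small, the frame
$b=(u_1,\dots,u_{n-1},\sum_{i\geq n}\tau_iu_i)$ is a basis equivalent to $u$.
So $bs\in C$ for some $s\in\Delta_n(\delta)$. Now
\[
 t=(s_1,\dots,s_{n-1},s_n\tau_n,\dots,s_n\tau_k)\in\Delta_k(\delta)
\]
satisfies $wt\in C\times D$. Thus $w$ is tangent to $C\times D$, a
contradiction.
\end{proof}

The assumption $n,m\geq2$ costs nothing, since one can add zero coordinates.
We do not claim that the bound $n+m-2$ is optimal for all $n$ and $m$.

\begin{cor}
The free product of a family of Archimedean vector lattices is Archimedean if
and only if
$\Tan_k(C_1\times\dots\times C_r)=\prod_i\Tan_k(C_i)$ for all $k$ whenever
$\LL(C_1),\dots,\LL(C_r)$ embed into distinct factors.
\end{cor}

\begin{proof}
Use Proposition~\ref{prop:known}(1)--(2), Theorem~\ref{theo:frames} and
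induction on $r$.
\end{proof}

\begin{cor}\label{cor:plane}
For closed cones $C,D\subseteq\R^2$, the lattice $\LL(C)*\LL(D)$ is Archimedean
if and only if $T_{(x,y)}(C\times D)=T_xC\times T_yD$ for all
$(x,y)\in C\times D$.
\end{cor}

\begin{proof}
This is Theorem~\ref{theo:frames}(3) with $n=m=2$.
\end{proof}

\section{Free products of tame vector lattices}\label{sec:tame}

Fix an o-minimal expansion of the real field; \emph{definable} means definable
in it with parameters. The reader may take this word to mean semialgebraic.
We use the following standard facts from~\cite{vdD}.
\begin{itemize}
\item Definable subsets of $\R$ are finite unions of points and intervals.
\item A definable function is $C^2$ on each cell of a finite partition of its
domain. In one variable it has one-sided limits in $[-\infty,\infty]$.
\item The finite members of a definable family of sets have bounded
cardinality.
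\item A definable family of nonempty sets has a definable selection.
\end{itemize}

\subsection{Piecewise convex functions}

A function on an interval is \emph{piecewise convex} if it is convex on each
member of a finite partition into intervals. Let $\FF^+$ be the class of
definable Lipschitz functions $\R^k\to\R$, for any $k$, whose restriction to
every affine line is piecewise convex. Put $\FF^-=-\FF^+$. Both classes contain
the elements of $\FVL[\R^k]$ and the constants. Both are closed under sums,
positive multiples, finite maxima and minima, and affine substitutions. In
statements containing $\pm$, the upper signs go together.

\begin{lema}\label{lema:limit}
A finite pointwise limit of a sequence taken from a definable family of
piecewise convex functions on an interval is piecewise convex. Consequently,
if a definable family $(F_\varepsilon)_{\varepsilon>0}$ in $\FF^\pm$ has a common
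Lipschitz constant and a finite pointwise limit as $\varepsilon\to0$, then the
limit belongs to $\FF^\pm$.
\end{lema}

\begin{proof}
There is $N$ such that each member of the family is $C^2$ outside at most $N$
points. On the complementary intervals its second derivative is nonnegative.
Pass to a subsequence along which these points converge in
$[-\infty,\infty]$. The limit function is convex on each open interval that
contains none of the limit points.
\end{proof}

In particular, for $F\in\FF^\pm$ the directional derivative
$F'(x;a)=\lim_{\varepsilon\to0^+}(F(x+\varepsilon a)-F(x))/\varepsilon$ exists,
and $F'(x;\cdot)\in\FF^\pm$. The next lemma passes from lines to curves.

\begin{lema}\label{lema:acc}
Let $F\in\FF^\pm$, let $\gamma$ be a definable curve in its domain, and put
$H=F\circ\gamma$. For all but finitely many $s$,
\[
 \pm H''(s)\geq F'\bigl(\gamma(s);\pm\gamma''(s)\bigr).
\]
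\end{lema}

\begin{proof}
Work on an interval where $\gamma$ and $H$ are $C^2$. Put
\[
 q(s,t)=\frac{F(\gamma(s)\pm t\gamma''(s))-H(s)}{t},\qquad
 \sigma(s)=\lim_{t\to0^+}q(s,t).
\]
For $j\geq1$, let $a_j(s)>0$ be the supremum of the $a\leq1$ such that
$|q(s,t)-\sigma(s)|<1/j$ for $0<t<a$. These functions are definable. So for
$s_0$ outside a countable set, $\sigma$ and all the $a_j$ are continuous at
$s_0$. For such $s_0$ we have $q(s,t)\to\sigma(s_0)$ as $(s,t)\to(s_0,0^+)$.

For $h>0$ and $0<\xi<1$, put
\[
 p_h(\xi)=\gamma(s_0)+h\xi\gamma'(s_0)\pm\tfrac{h^2}{2}\gamma''(s_0),\qquad
 s=s_0+h\xi,\qquad t=\tfrac{h^2}{2}(1\mp\xi^2).
\]
Taylor's formula gives $p_h(\xi)=\gamma(s)\pm t\gamma''(s)+o(h^2)$. As $F$ is
Lipschitz, $F(p_h(\xi))=H(s)+t\sigma(s_0)+o(h^2)$. Therefore
\[
 \frac{2}{h^2}\Bigl(F(p_h(\xi))-H(s_0)-h\xi H'(s_0)\Bigr)
 \longrightarrow H''(s_0)\xi^2+\sigma(s_0)(1\mp\xi^2)\qquad(h\to0).
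\]
Each $p_h$ is affine in $\xi$. By Lemma~\ref{lema:limit}, the limit is convex
for the upper sign and concave for the lower sign. This means that
$\pm H''(s_0)\geq\sigma(s_0)$. The set where the inequality fails is countable
and definable, hence finite.
\end{proof}

\begin{lema}\label{lema:min}
Let $F,G\in\FF^\pm$.
\begin{enumerate}
\item If $H(x)=\min_yF(x,y)$ is attained for every $x$, then $H\in\FF^\pm$.
\item If $G\geq0$ has nonempty zero set $Z$, then $d_Z\in\FF^\pm$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The function $H$ is definable and Lipschitz. Given a line $x_0+sx_1$,
choose minimizers $y(s)$ definably and put $\gamma(s)=(x_0+sx_1,y(s))$. Wherever
$\gamma''$ exists it has the form $(0,y'')$, so minimality gives
$F'(\gamma;\pm\gamma'')\geq0$. By Lemma~\ref{lema:acc},
$\pm(F\circ\gamma)''\geq0$ outside a finite set.

(2) The $1$-Lipschitz functions
$x\mapsto\min_y(\|x-y\|+G(y)/\varepsilon)$ lie in $\FF^\pm$ by (1). They are at
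most $d_Z$, and for fixed $x$ the minimizers stay bounded and cluster in $Z$ as
$\varepsilon\to0$. So they converge to $d_Z$, and Lemma~\ref{lema:limit}
applies.
\end{proof}

\subsection{Cones of convex and concave type}

\begin{defin}
A definable closed cone $C$ is of \emph{convex type} (upper sign), or of
\emph{concave type} (lower sign), if every definable curve $\gamma$ in $C$
satisfies $\pm\gamma''(s)\in T_{\gamma(s)}C$ for all but finitely many $s$.
\end{defin}

\begin{prop}\label{prop:types}
A definable closed cone $C$ is of convex type if and only if $d_C\in\FF^+$, and
of concave type if and only if $d_C\in\FF^-$. It is of both types if and only
if it is polyhedral.
\end{prop}

\begin{proof}
If $d_C\in\FF^\pm$ and $\gamma$ lies in $C$, then Lemma~\ref{lema:acc} gives
$d_C'(\gamma;\pm\gamma'')=0$ outside a finite set, as required.

Conversely, assume the condition on curves and let $H(s)=d_C(x_0+sx_1)$.
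Choose nearest points $\gamma(s)\in C$ definably and put
$w(s)=x_0+sx_1-\gamma(s)$. Suppose that $\pm H''<0$ on an interval. After
shrinking it, we may assume that $H>0$, that $\gamma$ is $C^2$, and that
$a=\pm\gamma''$ is tangent to $C$ at $\gamma$. We may also assume that the set
$A=\{i:|w_i|=H\}$ and the signs $\epsilon_i$ of $w_i$, for $i\in A$, are
constant. Differentiating $\epsilon_iw_i=H$ twice gives
$\epsilon_ia_i=\mp H''>0$ for $i\in A$. Now $C$ contains points
$\gamma(s)+ta+o(t)$ with $t\to0^+$. For small $t$ they are closer to
$x_0+sx_1$ than $\gamma(s)$ is, a contradiction.

If $C$ is polyhedral, then $d_C\in\FVL[\R^n]$ lies in both classes. If $d_C$
lies in both classes, its Hessian vanishes on every open cell where it is
$C^2$. By homogeneity it is linear on each of these finitely many cells, whose
union is dense. Hence $d_C\in\FVL[\R^n]$, and $C$ is polyhedral.
\end{proof}

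\begin{ex}\label{ex:lorentz}
A definable closed convex cone is of convex type, because its distance
function is convex. The complement of a definable open convex cone
$B\neq\R^n$ is of concave type, because its distance function is concave on $B$
and zero elsewhere. Each type is preserved by finite unions, products and
intersections; for intersections apply Lemma~\ref{lema:min}(2) to $d_C+d_D$.
The cones
\[
 Q=\Bigl\{x\in\R^3:x_3\geq\sqrt{x_1^2+x_2^2}\Bigr\},\qquad
 Q'=\Bigl\{x\in\R^3:x_3\leq\sqrt{x_1^2+x_2^2}\Bigr\}
\]
are not polyhedral. Thus $Q$ is only of convex type and $Q'$ is only of concave
type.
\end{ex}

\subsection{Sums of flat functions}

In this subsection all functions denoted by $G$, $G_1$, $G_2$ are nonnegative
and positively homogeneous on $\R^k$. We show that two flat functions in the
same class have a flat sum. The common scales are found in opposite orders in
the two classes. In $\FF^+$ the ratio $t_2/t_1$ is chosen last and is the
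smallest, while in $\FF^-$ it is chosen first and is the largest.

\begin{lema}\label{lema:convex}
If $G_1,G_2\in\FF^+$ are flat, then $G_1+G_2$ is flat.
\end{lema}

\begin{proof}
A flat $G$ vanishes at $(1,0,\dots,0)$, and for $k=1$ this characterizes
flatness. Let $k\geq2$ and write $t'=(t_2,\dots,t_k)$. For $G\in\FF^+$ with
$G(1,0)=0$, put
\[
 G^*(t')=\lim_{\varepsilon\to0^+}G(1,\varepsilon t')/\varepsilon .
\]
This is a nonnegative, positively homogeneous member of $\FF^+$. We claim that
$G$ is flat if and only if $G^*$ is flat. Since $(G_1+G_2)^*=G_1^*+G_2^*$, the
lemma then follows by induction on $k$.

If $t'\in\Delta_{k-1}(\delta)$ and $G^*(t')<\delta t_k$, then for small
$\varepsilon$ we have $(1,\varepsilon t')\in\Delta_k(\delta)$ and
$G(1,\varepsilon t')<\delta\varepsilon t_k$. This proves one implication.

If $G^*$ is not flat, there is $\delta\in(0,1)$ such that
$G^*(t')\geq\delta t_k$ on the closure $K$ of $\Delta_{k-1}(\delta)$. Let $M$ be
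a Lipschitz constant of $G(1,t')-\delta t_k$, and put
\[
 \phi(t')=G(1,t')-\delta t_k+Md_K(t').
\]
Then $\phi\in\FF^+$, $\phi(0)=0$, and $\phi'(0;\cdot)\geq0$ everywhere. For $L$
larger than the Lipschitz constant of $\phi$, the function
\[
 \mu(s)=\min_{t'}\Bigl(\phi(t')+L\bigl|\|t'\|-s\bigr|\Bigr)
\]
belongs to $\FF^+$ by Lemma~\ref{lema:min}. For $s\geq0$ it equals the minimum
of $\phi$ on the sphere of radius $s$. The functions $\phi(s\,\cdot)/s$ have a
common Lipschitz constant, so they converge to $\phi'(0;\cdot)$ uniformly on the
unit sphere. Hence $\mu(0)=0$ and $\mu'(0^+)\geq0$. Since $\mu$ is convex on
some interval $[0,s_0]$, it is nonnegative there. Thus $G(1,t')\geq\delta t_k$
for $t'\in K$ with $\|t'\|\leq s_0$. By homogeneity, $G(t)\geq\delta t_k$ on
$\Delta_k(\min\{\delta,s_0\})$, so $G$ is not flat.
\end{proof}

For the concave case we use a standard iterated filter. For $A\subseteq\R^k$
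with $k\geq2$, put
\[
 A^\downarrow=\{z\in\R^{k-1}:(z,\varepsilon)\in A
 \text{ for all sufficiently small }\varepsilon>0\}.
\]
Call a subset of $\R$ \emph{large} if it contains an interval
$(0,\varepsilon)$, and call $A\subseteq\R^k$ large if $A^\downarrow$ is large.
The large sets form a proper filter containing every $\Delta_k(\delta)$. If $A$
is definable, then
$(\R^k\setminus A)^\downarrow=\R^{k-1}\setminus A^\downarrow$. So either $A$ or
its complement is large. Moreover, for definable $A$,
\begin{equation}\label{eq:box}
 \text{each ball in $A^\downarrow$ contains a ball $B$ with
 $B\times(0,a)\subseteq A$ for some $a>0$.}
\end{equation}
Indeed, the positive definable function
$z\mapsto\sup\{a\leq1:\{z\}\times(0,a)\subseteq A\}$ is continuous on a smaller
ball. By induction, large definable sets have nonempty interior.

\begin{lema}\label{lema:concave}
If $G\in\FF^-$ is flat, then its zero set $Z$ is large. Consequently, if
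$G_1,G_2\in\FF^-$ are flat, then $G_1+G_2$ is flat.
\end{lema}

\begin{proof}
The second assertion follows from the first, since the two zero sets then have
a common point in each $\Delta_k(\delta)$. We prove the first by induction on
$k$, the case $k=1$ being clear. We shall use twice the following observation:
\begin{itemize}
\item[$(\dagger)$] a continuous piecewise concave function $\psi\geq0$ with
$\liminf_{h\to0^+}\psi(h)/h=0$ vanishes on some interval $[0,h_0]$.
\end{itemize}
It holds because $\psi(0)=0$ and $\psi(h)/h$ is nonincreasing for small $h>0$.
Let $k\geq2$. For $\delta\in(0,1)$, let $K$ be the closure of
$\Delta_k(\delta)$ and put $\Phi=G+d_K\in\FF^-$. The minima below are attained
because $K\cap\{t_1=1\}$ is compact.

\emph{Step 1: $Z$ meets every $\Delta_k(\delta)$.} The function
$\psi(\tau)=\min_{y\in\R^{k-2}}\Phi(1,y,\tau)$ belongs to $\FF^-$. Flatness of
$G$ gives $\liminf_{\tau\to0^+}\psi(\tau)/\tau=0$. By $(\dagger)$, the set
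$Z\cap K$ contains a point with $t_k>0$. Such a point lies in
$\Delta_k(2\delta)$, and $\delta$ was arbitrary.

\emph{Step 2: the limit of the slices of $Z$ is large.} For $\varepsilon>0$ put
$Z_\varepsilon=\{z:(z,\varepsilon)\in Z\}=\varepsilon Z_1$. These sets are
nonempty by Step~1. The limit
\[
 G_0(z)=\lim_{\varepsilon\to0^+}d_{Z_\varepsilon}(z)
\]
exists by o-minimality, and it is finite and positively homogeneous. It belongs
to $\FF^-$ by Lemmas~\ref{lema:min}(2) and~\ref{lema:limit}. Its zero set $Z_0$
consists of those $z$ for which $(z,0)$ is a limit of points of $Z$ with
$t_k>0$. We show that $Z_0$ meets every $\Delta_{k-1}(\delta)$. Then $G_0$ is
flat, and $Z_0$ is large by induction.

For $k=2$, Step~1 gives $1\in Z_0$. For $k\geq3$, consider
\[
 g(s,\tau)=\min_{y\in\R^{k-3}}\Phi(1,y,s,\tau),
\]
which belongs to $\FF^-$. Its zero set $S$ is the projection of the compact set
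$Z\cap K\cap\{t_1=1\}$ onto the last two coordinates. By Step~1, $S$ contains
points with $\tau\to0^+$ and $s/\tau\to\infty$. Hence
$\sigma(\tau)=\max\{s:(s,\tau)\in S\}$ is defined and $C^2$ on some interval
$(0,\tau_0)$, and $\sigma(\tau)/\tau$ is unbounded near $0$.

For $\tau\in(0,\tau_0)$, the function $g$ vanishes at
$(\sigma(\tau+h),\tau+h)$ for small $h$. Therefore
\[
 0\leq g\bigl(\sigma(\tau)+h\sigma'(\tau),\tau+h\bigr)=O(h^2).
\]
By $(\dagger)$ this expression vanishes for small $h>0$. Maximality of $\sigma$
then gives $\sigma(\tau)+h\sigma'(\tau)\leq\sigma(\tau+h)$, so
$\sigma''(\tau)\geq0$. Thus $\sigma$ is convex. If $\sigma(0^+)=0$, convexity
would make $\sigma(\tau)/\tau$ bounded near $0$. Hence $s_0=\sigma(0^+)>0$.
Points $(1,y_\tau,\sigma(\tau),\tau)\in Z\cap K$ cluster at some
$(1,y,s_0,0)\in K$, and then $(1,y,s_0)\in Z_0\cap\Delta_{k-1}(2\delta)$.

\emph{Step 3: $Z$ is large.} Otherwise $Z_0\cap(\R^k\setminus Z)^\downarrow$ is
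large, so it contains a ball. By \eqref{eq:box}, there are a ball
$B\subseteq Z_0$ and $a>0$ such that $B\times(0,a)$ misses $Z$. This
contradicts the fact that the center of $B$ lies in $Z_0$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{prop:pair}
Let $C$ and $D$ be definable closed cones. Then $\LL(C)*\LL(D)$ is Archimedean
if and only if one of them is polyhedral, or both are of convex type, or both
are of concave type.
\end{prop}

\begin{proof}
The polyhedral case is Proposition~\ref{prop:known}(4). Suppose that
$d_C,d_D\in\FF^\pm$, and let $u\in\Tan_k(C)$ and $v\in\Tan_k(D)$. The functions
$d_C(ut)$ and $d_D(vt)$ are flat members of $\FF^\pm$. Their sum is flat by
Lemma~\ref{lema:convex} or Lemma~\ref{lema:concave}. So $(u,v)$ is tangent to
$C\times D$, and Theorem~\ref{theo:frames} applies.

Suppose now that none of the three alternatives holds. By
Proposition~\ref{prop:types}, after possibly exchanging the cones, $C$ is not of
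convex type and $D$ is not of concave type. Thus there are functions
\[
 f(s)=d_C(x_0+sx_1),\qquad g(s)=d_D(y_0+sy_1)
\]
that are $C^2$ near $0$ and satisfy $f''(0)<0<g''(0)$. Multiplying $y_1$ by a
large constant, we may assume that $f''(0)+g''(0)>0$. Let
$\ell(s)=\alpha+\beta s$ be the tangent line to $f+g$ at $0$. Then
$f+g\geq\ell$ on some interval $[0,s_0]$. Let $W$ be the set of pairs $(x,y)$
such that
\[
 \|x-rx_0-r'x_1\|+\|y-ry_0-r'y_1\|<\alpha r+\beta r'
 \quad\text{for some }r,r'\text{ with }0<r'<s_0r.
\]
This is an open polyhedral cone, and it misses $C\times D$ by homogeneity.

If the free product were Archimedean, $W$ would miss $C'\times D'$ for some
closed polyhedral cones $C'\supseteq C$ and $D'\supseteq D$. The functions
$f_1(s)=d_{C'}(x_0+sx_1)$ and $g_1(s)=d_{D'}(y_0+sy_1)$ would be piecewise
affine, with $f_1\leq f$, $g_1\leq g$ and $f_1+g_1\geq\ell$ on $(0,s_0)$. Hence
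\[
 0\leq f-f_1\leq f+g-\ell=O(s^2)\qquad(s\to0^+).
\]
So, to the right of $0$, the function $f_1$ would start as the tangent line to
$f$. Since $f''(0)<0$, this contradicts $f_1\leq f$.
\end{proof}

In particular, a definable cone $C$ is of convex type exactly when
$\LL(C)*\LL(Q)$ is Archimedean, and of concave type exactly when
$\LL(C)*\LL(Q')$ is Archimedean. So the types depend only on $\LL(C)$, and they
pass to finitely generated sublattices.

\begin{defin}
An Archimedean vector lattice is \emph{tame} if each of its finitely generated
sublattices is isomorphic to $\LL(C)$ for a definable closed cone $C$. It is of
\emph{convex type}, or of \emph{concave type}, if all these cones are.
\end{defin}

Every vector lattice of definable real functions on a definable set is tame.
This includes $\LL(C)$ for definable $C$, and the continuous piecewise
polynomial functions on a compact interval. By Proposition~\ref{prop:types}, a
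tame lattice is locally projective if and only if it is of both types.

\begin{theo}\label{theo:main}
Let $(X_i)_{i\in I}$ be a family of tame Archimedean vector lattices. Its free
product is Archimedean if and only if one of the following holds:
\begin{enumerate}
\item all but at most one of the $X_i$ are locally projective;
\item every $X_i$ is of convex type;
\item every $X_i$ is of concave type.
\end{enumerate}
\end{theo}

\begin{proof}
Condition (1) is sufficient by Section~\ref{sec:prelim}. Under (2) or (3), it
is enough to consider finitely many lattices $\LL(C_1),\dots,\LL(C_r)$ whose
cones have a common type. Products of cones preserve the type. So
Proposition~\ref{prop:pair} and induction show that their free product is
$\LL(C_1\times\dots\times C_r)$, which is Archimedean.

Conversely, suppose that the free product is Archimedean and that (2) and (3)
fail. Let $N^+$ and $N^-$ be the nonempty sets of indices for which $X_i$ is
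not of convex type and not of concave type, respectively. If $i\in N^+$ and
$j\in N^-$ were distinct, Proposition~\ref{prop:pair} would give finitely
generated sublattices of $X_i$ and $X_j$ with non-Archimedean free product.
Hence $N^+=N^-$ is a singleton. All the other factors are of both types, so (1)
holds.
\end{proof}

\begin{cor}\label{cor:parabola}
Let $P=\lat(1,s,s^2)\subseteq C[0,1]$. A tame Archimedean vector lattice $X$ is
locally projective if and only if $X*P$ is Archimedean.
\end{cor}

\begin{proof}
The cone of $P$ is generated by the curve $\gamma(s)=(1,s,s^2)$. For $0<s<1$,
its tangent cone at $\gamma(s)$ is the plane spanned by $\gamma(s)$ and
$\gamma'(s)$. This plane contains neither $\gamma''(s)$ nor $-\gamma''(s)$. So
$P$ is of neither type, and Theorem~\ref{theo:main} applies.
\end{proof}

\section{Banach lattices and finitely generated partners}\label{sec:partners}

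From now on no tameness is assumed.

\subsection{Uniformly complete factors}

\begin{lema}\label{lema:c0}
Let $Y$ be a uniformly complete Archimedean vector lattice with an
infinite-dimensional principal ideal. Then every finitely generated
Archimedean vector lattice embeds into $Y$.
\end{lema}

\begin{proof}
By Kakutani's theorem, the ideal is isomorphic to $C(K)$ for an infinite
compact Hausdorff space $K$. A disjoint sequence of positive functions of norm
one spans a closed sublattice isomorphic to $c_0$. Given a closed cone $D$, take
a sequence $(y_j)$ dense in the intersection of $D$ with the unit ball. Then
$f\mapsto(f(y_j)/j)_j$ embeds $\LL(D)$ into $c_0$.
\end{proof}

\begin{theo}\label{theo:complete}
Let $X$ and $Y$ be Archimedean vector lattices, with $Y$ uniformly complete.
Then $X*Y$ is Archimedean if and only if $X$ or $Y$ is locally projective.
Moreover, $Y$ is locally projective if and only if all its principal ideals are
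finite-dimensional.
\end{theo}

\begin{proof}
If all principal ideals of $Y$ are finite-dimensional, its finitely generated
sublattices are of the form $\R^r$. Their cones are finite unions of rays, so
they are projective. Otherwise $Y$ contains $\LL(Q)$ by Lemma~\ref{lema:c0} and
is not locally projective. In the latter case, suppose that $X$ contains a
nonprojective $\LL(C)$. Choose $D$ with $\LL(C)*\LL(D)$ non-Archimedean. Since
$\LL(D)$ embeds into $Y$, this free product embeds into $X*Y$. The converse is
contained in Section~\ref{sec:prelim}.
\end{proof}

\begin{cor}
Let $Y$ be any infinite-dimensional Banach lattice. An Archimedean vector
lattice $X$ is locally projective if and only if $X*Y$ is Archimedean. The
vector lattice free product of a family of Banach lattices is Archimedean if
and only if at most one of them is infinite-dimensional.
\end{cor}

\begin{proof}
Banach lattices are uniformly complete. If $(y_j)$ is a linearly independent
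sequence of unit vectors in $Y$, then $\sum_j2^{-j}|y_j|$ generates an
infinite-dimensional ideal. Apply Theorem~\ref{theo:complete}.
\end{proof}

By~\cite[Theorem~5.1]{MT}, the last condition also decides when the canonical
map from the vector lattice free product into the Banach lattice free product
is injective.

\subsection{The number of generators of a partner}

\begin{theo}\label{theo:holes}
For every $n\geq2$ there is a nonprojective Archimedean vector lattice $X$ with
$n$ generators such that $X*Y$ is Archimedean for every Archimedean $Y$ with at
most $n$ generators.
\end{theo}

\begin{proof}
Put $s_j=4^{-j}$, $r_j=s_j^n/10$ and $p_j=(1,s_j,\dots,s_j^{n-1})$. The open
convex polyhedral cones
\[
 B_j=\{x\in\R^n:x_1>0,\ \|x/x_1-p_j\|<r_j\}\qquad(j\geq1)
\]
are pairwise disjoint. Let $C=\R^n\setminus\bigcup_jB_j$ and $X=\LL(C)$. The
complement of $C$ has infinitely many components, so $C$ is not polyhedral and
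$X$ is not projective.

On $B_j$ we have $d_C(x)\leq r_jx_1$. A nonzero linear functional $\ell$
satisfies $|\ell(p_j)|\geq cs_j^{n-1}$ for some $c>0$ and all large $j$. Since
$r_j=o(s_j^{n-1})$, it follows that
\begin{equation}\label{eq:holes}
 |\ell|>d_C\ \text{ on }B_j\quad\text{for all but finitely many }j.
\end{equation}

Write $Y=\LL(D)$ with $D\subseteq\R^n$. We verify the condition of
Proposition~\ref{prop:known}(3). It is enough to treat a convex open polyhedral
cone $W$ disjoint from $C\times D$. For $y\in D$, the convex fiber
$W_y=\{x:(x,y)\in W\}$ is empty or lies in a single $B_j$. We claim that only
finitely many $j$ occur. The fiber $W_0$ accounts for at most one.

Let $y\in D\setminus\{0\}$ with $W_y\neq\varnothing$, and choose the
coordinates of a point $x\in W_y$ one at a time. By Fourier--Motzkin
elimination, the admissible values of $x_i$ form an open interval. Its finite
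endpoints come from a fixed finite list of linear forms in
$y,x_1,\dots,x_{i-1}$. Take the midpoint if the interval is bounded, the point
at distance $\|y\|$ from the endpoint if it is a half-line, and $0$ if it is
$\R$. Then $x=Ay$, where $A$ belongs to a finite set of linear maps of $\R^n$
that depends only on $W$. The distance from $(Ay,y)$ to the complement of $W$ is
$\lambda(y)$, where $\lambda$ belongs to a fixed finite set of linear
functionals. Since $C\times\{y\}$ misses $W$,
\[
 0<\lambda(y)\leq d_C(Ay).
\]
If $A$ is invertible, put $\ell=\lambda A^{-1}$. Otherwise, fix a nonzero
functional $\ell$ that vanishes on the range of $A$. In both cases $\ell$ is
nonzero, depends only on $(A,\lambda)$, and satisfies
$|\ell(Ay)|\leq d_C(Ay)$. As $Ay\in W_y$, the claim follows from
\eqref{eq:holes}.

Thus $W$ misses $C_N\times D$ for some polyhedral cone
$C_N=\R^n\setminus\bigcup_{j\leq N}B_j$, which contains $C$. Parts (3) and (4)
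of Proposition~\ref{prop:known}, applied to $C_N$ and $D$, provide the required
$C'$ and $D'$.
\end{proof}

So the dimension $n+1$ in Proposition~\ref{prop:known}(4) cannot be lowered,
and no finitely generated lattice detects projectivity. For $n=3$, the lattice
$X$ has Archimedean free product with the lattice $P$ of
Corollary~\ref{cor:parabola}. Tameness is therefore needed in that corollary.

\section{Vector lattices with two generators}\label{sec:two}

For a nonempty compact set $K\subseteq[0,1]$, let
$\widehat K=\{(r,rp):r\geq0,\ p\in K\}$. The space of these compact sets carries
the Hausdorff metric. We show that already for the cones $\widehat K$ the
Archimedean property of a free product is not a Borel condition. The coding by
trees follows the usual pattern of descriptive set theory~\cite{Kechris}. Put
\[
 s_j=4^{-(2j)^2},\qquad \lambda_j=4^{-(2j+1)^2},\qquad
 I_j=[2^{-j}\lambda_j,2^j\lambda_j],\qquad L=\{0\}\cup\{\lambda_j:j\geq1\}.
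\]
Note that $I_j\subseteq[4s_{j+1},s_j/4]$.

\begin{lema}\label{lema:line}
The lattice $\LL(\widehat K)*\LL(\widehat L)$ is Archimedean if and only if
\begin{equation}\label{eq:line}
 \liminf_{j\to\infty}d_K(p+c\lambda_j)/\lambda_j=0
 \qquad\text{for all }p\in K\text{ and }c\in T_pK.
\end{equation}
\end{lema}

\begin{proof}
Apply Corollary~\ref{cor:plane}. At the origin, every tangent ray to a closed
cone lies in the cone, so the product formula holds when $x=0$ or $y=0$. Away
from the origin, $(r,p)\mapsto(r,rp)$ is a local diffeomorphism. The condition
therefore becomes $T_{(p,q)}(K\times L)=T_pK\times T_qL$ for $p\in K$ and
$q\in L$. The only nonzero tangent vectors to $L$ are the positive numbers at
$q=0$. Finally, $(c,1)$ is tangent to $K\times L$ at $(p,0)$ exactly when the
lower limit in \eqref{eq:line} is zero.
\end{proof}

\begin{theo}\label{theo:complexity}
The set of nonempty compact $K\subseteq[0,1]$ for which
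$\LL(\widehat K)*\LL(\widehat L)$ is Archimedean is complete coanalytic. In
particular, it is not Borel.
\end{theo}

\begin{proof}
Condition \eqref{eq:line} is a universal quantification over $(p,c)$ of a Borel
condition on $(K,p,c)$. So the set is coanalytic.

Consider nonempty trees $T$ of strictly increasing finite sequences of positive
integers. The tree of all such sequences is isomorphic to
$\mathbb N^{<\mathbb N}$. Hence the trees with no infinite branch form a
complete coanalytic set~\cite[Theorem~27.1]{Kechris}. For
$\sigma=(i_1,\dots,i_r)$ put $m(\sigma)=i_r$, with $m(\varnothing)=0$, and
\[
 p_\sigma=s_{i_1}+\dots+s_{i_r},\qquad
 H_\sigma=[p_\sigma,\,p_\sigma+2s_{m(\sigma)+1}],\qquad
 A_\sigma=\{p_\sigma\}\cup\bigcup_{j>m(\sigma)}(p_\sigma+I_j).
\]
Let $K_T$ be the closure of $\bigcup_{\sigma\in T}A_\sigma$. An open set meets
$K_T$ exactly when it meets some $A_\sigma$ with $\sigma\in T$, so
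$T\mapsto K_T$ is Borel. We show that $K_T$ satisfies \eqref{eq:line} if and
only if $T$ has no infinite branch.

For $j>m(\sigma)$, the intervals $H_{\sigma j}\subseteq p_\sigma+[s_j,2s_j]$ and
$p_\sigma+I_j$ lie in $H_\sigma$. They are pairwise disjoint, they are ordered
by
\[
 H_{\sigma j}>p_\sigma+I_j>H_{\sigma(j+1)},
\]
and they accumulate only at $p_\sigma$. By induction on the length of
$\sigma\in T$, the set $K_T\cap H_\sigma$ is relatively open in $K_T$ and
\[
 K_T\cap H_\sigma=A_\sigma\cup\bigcup_{\sigma j\in T}(K_T\cap H_{\sigma j}).
\]

Suppose that $T$ has no infinite branch. Then each $p\in K_T$ belongs to some
$A_\sigma$ with $\sigma\in T$. If $p\in p_\sigma+I_j$, then $K_T$ coincides with
this interval near $p$, and \eqref{eq:line} holds at $p$. If $p=p_\sigma$, then
$p$ is isolated from the left in $K_T$, so each $c\in T_pK_T$ is nonnegative.
For $c>0$ and large $j$ we have $c\lambda_j\in I_j$, and hence
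$p+c\lambda_j\in K_T$. So \eqref{eq:line} holds again.

Suppose instead that $\beta$ is an infinite branch. The points $p_{\beta|r}$
increase strictly to a point $z\in K_T$, so $-1\in T_zK_T$. Let $x\in K_T$ with
$x<z$. Let $\sigma$ be the longest initial segment of $\beta$ with
$x\in H_\sigma$, and let $j$ be the next term of $\beta$. Then
$z\in H_{\sigma j}$, while $x$ lies to the left of $H_{\sigma j}$. Therefore
$p_\sigma\leq x\leq p_\sigma+s_j/4$, and $z-x\in[s_j/2,2s_j]$. None of these
intervals meets any $(\lambda_i/2,2\lambda_i)$. It follows that
$d_{K_T}(z-\lambda_i)\geq\lambda_i/2$ for all $i$, so \eqref{eq:line} fails.
\end{proof}

\end{document}
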